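\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cat}{\textup{CAT(0)}}

\begin{document}

\title[Profinite isomorphisms and fixed points]{Profinite isomorphisms and fixed points:\\ an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson constructed, for each $d$, residually finite groups $M<P<\G$ with a common profinite completion, where $P$ is a finitely presented amalgam but every semisimple action of $M$ or $\G$ on a complete \cat{} space of dimension at most $d$ has a fixed point. We give a short, elementary proof of his theorem, based on thirteen involutions of a free group of rank six. It needs no small cancellation theory, no appeal to the 1-2-3 Theorem, and no analysis of hyperbolic isometries. The fixed-point conclusion holds for all isometric actions, semisimple or not.
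\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a residually finite group say little about the fixed points of its actions. They do not detect property (T), by a theorem of Aka \cite{aka}, nor Serre's property FA, by a theorem of Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS}. Bridson \cite{Br} showed that FA and its higher-dimensional analogues can be both lost and gained along inclusions that induce isomorphisms of profinite completions. More recently, Fournier-Facio \cite{FF} has used iterated Dehn filling to treat further fixed-point properties, in the class of finitely generated groups.

The purpose of this note is to give a simpler proof of Bridson's theorem. A group has \emph{property $\Fix_d$} if each of its actions by semisimple isometries on a complete \cat{} space of topological dimension at most $d$ has a global fixed point. We write $\Fix_d^+$ for the stronger property in which arbitrary isometries are allowed. With $\Fix_d$ in place of $\Fix_d^+$, the following is the main theorem of \cite{Br}.

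\begin{thmA}\label{t:A}
Let $d\ge1$. There are residually finite groups $M<P<\G$ with the following properties.
\begin{enumerate}
\item Both inclusions induce isomorphisms of profinite completions.
\item $\G$ is of type $F_\infty$, $P$ is finitely presented, and $M$ is finitely generated.
\item $M$ and $\G$ have $\Fix_d^+$, and hence $\Fix_d$.
\item $P$ splits non-trivially as an amalgamated free product, so it has an action on a simplicial tree with no global fixed point.
\end{enumerate}
\end{thmA}

Fixed points will come from a criterion that is also due to Bridson \cite[Corollary 4.8]{helly}. We prove it directly from Lebesgue's covering theorem.

\begin{thmA}\label{t:B}
If a group $A$ is generated by finitely many elements of finite order, then $A\wr\Z/(d+1)$ has $\Fix_d^+$.
\end{thmA}

We keep the outline of the construction in \cite{Br}, which builds on work of Platonov and Tavgen \cite{PT} and of Bridson and Grunewald \cite{BG}. One starts from an exact sequence $1\to N\to G\to Q\to1$ with $\wh Q=1$, places a fibre product between $N^n$ and $G^n$, and lets a finite group permute the coordinates. In \cite{Br} this outline is filled in with three substantial tools, and we dispense with each of them.

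First, $G$ is obtained there from a refinement of the small cancellation construction of Rips \cite{rips}, and its residual finiteness rests on work of Wise. Our $G$ is a semidirect product of a free group and a virtually free group, so its residual finiteness is immediate. It is a variant of the free-by-free groups that Miller \cite{miller} introduced to study the conjugacy problem. The key observation is that such a group can do the job of the Rips construction.

Secondly, the fixed-point argument in \cite{Br} arranges for $N$ and $G$ to be perfect, excludes hyperbolic isometries by building flats, and then invokes a Helly-type theorem. In our construction $N\wr\Z/2$ and $G\wr\Z/2$ are generated by involutions, so Theorem \ref{t:B} is all that is needed. This is also why semisimplicity plays no role.

Thirdly, finite presentability is deduced in \cite{Br} from the Asymmetric 1-2-3 Theorem \cite{BHMS}. We take $Q$ to be Higman's group, write down a presentation of the fibre product, and check it directly.

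Apart from the facts recalled in Section \ref{s:prelim}, we use only textbook material on free groups, amalgams and classifying spaces. Everything else is proved here.

\section{Preliminaries}\label{s:prelim}

\subsection{Profinite completions}

We write $\wh E$ for the inverse limit of the finite quotients of a group $E$. For a subgroup $H<E$, the map $\wh H\to\wh E$ is surjective if and only if $H$ maps onto each finite quotient of $E$. It is injective if and only if each finite-index subgroup of $H$ contains $H\cap E_0$ for some finite-index subgroup $E_0<E$.

Let a finite group $B$ act on $H^n$ by permuting coordinates. Every finite-index subgroup of $H^n\rtimes B$ contains $H_0^n$ for some normal subgroup $H_0$ of finite index in $H$. Hence there is an isomorphism, natural in $H$,
\begin{equation}\label{e:wr}
\wh{H^n\rtimes B}\cong \wh H^{\,n}\rtimes B .
\end{equation}

\subsection{\cat{} spaces and dimension}

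In a \cat{} space $(X,\rho)$, geodesics are unique and vary continuously with their endpoints. The fixed set $\Fix(H)$ of a group of isometries is closed and convex. When $X$ is complete, $\Fix(H)$ is non-empty if and only if $H$ has bounded orbits; in particular, finite groups have fixed points. See \cite[II.1.4 and II.2.8]{BH}.

The inequality $\rho(x,h_1\cdots h_mx)\le\sum_k\rho(x,h_kx)$ therefore gives:

\begin{lemma}\label{l:prod}
Let $H$ act by isometries on a complete \cat{} space. If $H$ is the set-wise product $H_1\cdots H_m$ of subgroups that each fix a point, then $H$ fixes a point.
\end{lemma}

Dimension means covering dimension: $\dim X\le d$ if every finite open cover of $X$ has a finite open refinement such that no point lies in more than $d+1$ of its members. We need one classical result \cite[Chapter IV]{HW}. It is often stated for closed covers, and the open version follows by shrinking.

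\begin{theorem}[Lebesgue]\label{t:leb}
If no member of a finite open cover of $[0,1]^m$ meets two opposite faces, then some point lies in at least $m+1$ members.
\end{theorem}

\section{The input group and a substitute for the Rips construction}

In this section we build the sequence $1\to N\to G\to Q\to 1$.

\subsection{Higman's group $Q$}

Put $[a,b]=aba^{-1}b^{-1}$. From now on, $Q=\langle S\mid R\rangle$, where
$$
S=\{x_i : i\in\Z/4\},\qquad R=\{r_i: i\in\Z/4\},\qquad r_i=[x_{i-1},x_i]\,x_i^{-1}.
$$
Let $F$ be the free group on $S$ and let $K=\ker(F\to Q)$. Conjugation makes the abelianisation $K^{\ab}$ a $\Z Q$-module. The following facts are classical \cite{higman,DV}; we recall the arguments.

\begin{lemma}\label{l:Q}\leavevmode
\begin{enumerate}
\item $Q$ is perfect and has no proper subgroup of finite index.
\item $Q$ is a non-trivial amalgamated free product.
\item $K^{\ab}$ is a free $\Z Q$-module, with the classes of the four relators as a basis.
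\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each generator is a commutator. In a non-trivial finite quotient, let $p$ be the least prime dividing the order of some generator $x_i$, and let $m$ be the order of $x_{i-1}$. Since $x_{i-1}$ conjugates $x_i$ to $x_i^2$, we have $p\mid 2^m-1$. The order of $2$ modulo $p$ then exceeds $1$ and divides both $m$ and $p-1$, contrary to the choice of $p$.

(2) The group $\langle x_{i-1},x_i\mid r_i\rangle$ is an HNN extension of $\Z$, in which $\langle x_{i-1}\rangle$ and $\langle x_i\rangle$ are infinite and intersect trivially. Each of
$$
Q_1=\langle x_0,x_1,x_2\mid r_1,r_2\rangle,\qquad Q_2=\langle x_2,x_3,x_0\mid r_3,r_0\rangle
$$
is an amalgam of two such groups along $\Z$. By the normal form theorem, $x_0$ and $x_2$ freely generate a subgroup $Q_0$ of each. This subgroup is proper, as $Q_1$ and $Q_2$ are not free, and $Q=Q_1*_{Q_0}Q_2$.

(3) The steps in (2) assemble the presentation complex $Y$ of $Q$ by gluing aspherical complexes along $\pi_1$-injective maps of graphs. So the universal cover $\widetilde Y$ is a contractible $2$-complex. Its boundary map therefore identifies the free module $C_2(\widetilde Y)$ with $H_1(\widetilde Y^{(1)})=K^{\ab}$.
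\end{proof}

The next lemma is a case of a standard criterion (see \cite{PT,BG}). For Higman's group the proof requires no homology.

\begin{lemma}\label{l:prof}
If $H$ is a finitely generated normal subgroup of $E$ and $E/H\cong Q$, then $\wh H\to\wh E$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $Q$ has no non-trivial finite quotient, $H$ maps onto every finite quotient of $E$. This gives surjectivity.

Each finite-index subgroup of $H$ contains a characteristic subgroup of finite index in $H$. After factoring out the latter, injectivity reduces to this assertion: if $H$ is finite, then some finite-index subgroup of $E$ meets $H$ trivially.

When $H$ is finite, its centraliser has finite index in $E$, so it maps onto $Q$, with central kernel. Choose a lift $y_i$ of each $x_i$ in this centraliser. Then $z_i=[y_{i-1},y_i]$ is another lift of $x_i$. Central factors do not affect commutators, so $[z_{i-1},z_i]=[y_{i-1},y_i]=z_i$. Thus $x_i\mapsto z_i$ defines a section $Q\to E$. Its image has index $|H|$ and meets $H$ trivially.
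\end{proof}

\subsection{Thirteen involutions}\label{s:G}

Let $L$ be the free group on $S\cup\{s,t\}$. For $u,v\in F$, define endomorphisms of $L$ that fix $F$ pointwise by
$$
\sigma_{u,v}:\ s\mapsto utv^{-1},\ \ t\mapsto u^{-1}sv,
\qquad\qquad
\tau:\ s\mapsto s^{-1},\ \ t\mapsto t^{-1}.
$$
Each of them squares to the identity. We use the thirteen involutions
$$
\Sigma=\{\tau\}\cup\{\sigma_{x,x}: x\in S^{\pm1}\}\cup\{\sigma_{r,1}: r\in R\}.
$$
Let $W$ be the abstract free product $\langle\Sigma\mid w^2\ (w\in\Sigma)\rangle$, acting on $L$ in the evident way, and define
$$
G=L\rtimes W,\qquad T=\Sigma\cup\{s,t\},\qquad N=\langle T\rangle<G.
$$
The semidirect product $G$ is presented by the generators $S\cup T$ and the following relations, where $w\in\Sigma$, $x\in S^{\pm1}$ and $r\in R$:
\begin{gather}
w^2=(\tau s)^2=(\tau t)^2=1,\label{e:a}\\
xwx^{-1}=w,\qquad xtx^{-1}=\sigma_{x,x}\,s\,\sigma_{x,x},\qquad x^{-1}sx=\sigma_{x,x}\,t\,\sigma_{x,x},\label{e:b}\\
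r=v_r(T),\quad\text{where } v_r(T):=\sigma_{r,1}\,s\,\sigma_{r,1}\,t^{-1}.\label{e:c}
\end{gather}
We have omitted $\sigma_{r,1}t\sigma_{r,1}=r^{-1}s$, which follows on conjugating $\sigma_{r,1}s\sigma_{r,1}=rt$ by $\sigma_{r,1}$.

\begin{proposition}\label{p:G}
The group $G$ is residually finite and of type $F_\infty$. The subgroup $N$ is normal and generated by finitely many involutions, and $G/N\cong Q$.
\end{proposition}

\begin{proof}
By \eqref{e:a}, the generating set $\Sigma\cup\{\tau s,\tau t\}$ of $N$ consists of involutions. By \eqref{e:b}, $N$ is normal. Killing $T$ in the presentation of $G$ leaves $\langle S\mid R\rangle$.

Both $L$ and $W$ are finitely generated and virtually free, hence residually finite and of type $F_\infty$. The latter property passes to extensions. For residual finiteness we use Mal'cev's argument. An element of $G\smallsetminus L$ survives in a finite quotient of $W$. A non-trivial element of $L$ lies outside some characteristic subgroup $L_0$ of finite index in $L$, and hence outside the finite-index subgroup $L_0\rtimes W$ of $G$.
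\end{proof}

The group $G$ is not itself generated by involutions, but a single wreath product remedies this.

\begin{lemma}\label{l:inv}
Each of $N\wr\Z/2$ and $G\wr\Z/2$ is generated by finitely many involutions.
\end{lemma}

\begin{proof}
For $N\wr\Z/2$ this follows from Proposition \ref{p:G}. The subgroup $J$ generated by all the involutions of $G\wr\Z/2$ is normal, and contains $N\wr\Z/2$. Modulo $J$, the two commuting copies of $G$ coincide, because the element that swaps them has been killed. So $(G\wr\Z/2)/J$ is an abelian quotient of $G/N\cong Q$, and is therefore trivial. As $G\wr\Z/2$ is finitely generated, finitely many involutions suffice.
\end{proof}

\section{Fibre products}

For $n\ge1$, the fibre product of $n$ copies of $G\to Q$ is
$$
P_n=\{(g_1,\dots,g_n)\in G^n : g_1N=\dots=g_nN\}.
$$
It contains $N^n$ as a normal subgroup with quotient $Q$. The following proposition is an instance of the 1-2-3 Theorem \cite{BBMS,BHMS}. The last step of our direct proof is an argument from J.~H.~C.~Whitehead's theory of free crossed modules; compare \cite{BrH}.

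\begin{proposition}\label{p:fp}
$P_n$ is finitely presented.
\end{proposition}

\begin{proof}
Take disjoint copies $T_1,\dots,T_n$ of $T$. Let $\Pi$ be the group with generators $S\cup T_1\cup\dots\cup T_n$ and the following finitely many relations:
\begin{itemize}
\item \eqref{e:a} and \eqref{e:b} with $T_k$ in place of $T$, for each $k$;
\item $[a,b]=1$ for $a\in T_k$, $b\in T_l$ and $k\ne l$;
\item $r=v_r(T_1)\cdots v_r(T_n)$ for $r\in R$.
\end{itemize}
Send $x\in S$ to $(x,\dots,x)$, and send $T_k$ to the copy of $T$ in the $k$-th factor of $G^n$. This respects the relations, so it defines $\phi:\Pi\to P_n$. We show that $\phi$ is an isomorphism.

The subgroups $N_k=\langle T_k\rangle$ of $\Pi$ commute with one another and are normal. The map $\phi$ sends $N_k$ onto the $k$-th factor of $N^n$, and it induces an isomorphism from $\Pi/N_1\cdots N_n=\langle S\mid R\rangle$ to $P_n/N^n$. So it suffices to prove that each restriction $\phi_k:N_k\to N$ is injective.

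Fix $k$ and form the semidirect product $E=N_k\rtimes F$, where $F$ acts by conjugation through $F\to\Pi$. Let $C$ be the normal closure in $E$ of the elements
$$
c_r=v_r(T_k)^{-1}\,r\qquad(r\in R).
$$
The last two families of relations of $\Pi$ show that $r$ acts on $N_k$ as conjugation by $v_r(T_k)$. So each $c_r$ centralises the normal subgroup $N_k$, and hence so does $C$.

With $T_k$ in place of $T$, relations \eqref{e:a} and \eqref{e:b} hold in $E$, and \eqref{e:c} holds in $E/C$. We obtain a homomorphism $G\to E/C$ whose composite with $\phi_k$ is the natural map $N_k\to E/C$. Thus $\ker\phi_k$ lies in $Z:=N_k\cap C$, and it remains to see that $Z=1$.

The projection $E\to F$ sends $c_r$ to $r$, so it restricts to a central extension
$$
1\to Z\to C\to K\to 1 .
$$
As a subgroup of $F$, the group $K$ is free. Hence $C\cong Z\times K$, and $Z$ is isomorphic to the kernel of $C^{\ab}\to K^{\ab}$. Now $N_k$ and $C$ act trivially on $C^{\ab}$ by conjugation, and $E/N_kC=Q$, so $C^{\ab}\to K^{\ab}$ is a map of $\Z Q$-modules. The classes of the four elements $c_r$ generate the module $C^{\ab}$, and by Lemma \ref{l:Q}(3) their images form a basis of $K^{\ab}$. The map is therefore injective, and $Z=1$.
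\end{proof}

\section{A fixed point criterion}

The idea of using commuting conjugates to force fixed sets to meet comes from Bridson's bootstrap arguments \cite{mcg,helly}. The only topology that we need for it is the following.

\begin{lemma}\label{l:cube}
Let $X$ be a \cat{} space with $\dim X<m$, and let $X_k^0,X_k^1$ be closed convex subsets, for $k=1,\dots,m$. If $X_1^{\e_1}\cap\dots\cap X_m^{\e_m}\neq\emptyset$ for every $\e\in\{0,1\}^m$, then $X_k^0\cap X_k^1\ne\emptyset$ for some $k$.
\end{lemma}

\begin{proof}
We first construct a continuous map $f:[0,1]^m\to X$ such that
\begin{equation}\label{e:face}
f(y)\in X_l^{y_l}\quad\text{whenever } y_l\in\{0,1\}.
\end{equation}
Put $I_k=[0,1]^k\times\{0,1\}^{m-k}$. The hypothesis lets us define $f$ on the vertex set $I_0$. The set $I_k$ is a union of unit segments in the $k$-th direction with endpoints in $I_{k-1}$. Extend $f$ from $I_{k-1}$ to $I_k$ by sending each such segment, at constant speed, to the geodesic joining the images of its endpoints. The extension is continuous. Condition \eqref{e:face} persists: for $l=k$ it concerns only points of $I_{k-1}$, and for $l\ne k$ it follows from convexity.

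Suppose that $X_k^0\cap X_k^1=\emptyset$ for all $k$. Then the open sets
$$
U_\e=X\smallsetminus(X_1^{\e_1}\cup\dots\cup X_m^{\e_m}),\qquad \e\in\{0,1\}^m,
$$
cover $X$. By \eqref{e:face}, $f^{-1}(U_\e)$ misses the face $y_k=\e_k$ for each $k$. Since $\dim X<m$, the cover has a finite open refinement in which no point lies in more than $m$ members. Its preimage under $f$ contradicts Theorem \ref{t:leb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Put $m=d+1$, and let $A\wr\Z/m=A^m\rtimes\Z/m$ act by isometries on a complete \cat{} space $X$ with $\dim X<m$. For $H<A$, write $H_k$ for the copy of $H$ in the $k$-th factor of $A^m$. These copies are conjugate, so if one of them fixes a point then each of them does. In that case we call $H$ \emph{elliptic}.

Suppose that $H^0$ and $H^1$ are elliptic. For each $\e\in\{0,1\}^m$, the group $H_1^{\e_1}\times\dots\times H_m^{\e_m}$ fixes a point, by Lemma \ref{l:prod}. Applying Lemma \ref{l:cube} to $X_k^0=\Fix(H_k^0)$ and $X_k^1=\Fix(H_k^1)$, we find $k$ such that $H_k^0$ and $H_k^1$ have a common fixed point. So $\langle H^0,H^1\rangle$ is elliptic.

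Finite subgroups are elliptic, and finitely many of them generate $A$. By induction, $A$ is elliptic. Lemma \ref{l:prod} now gives a fixed point for $A\wr\Z/m=A_1\cdots A_m\cdot\Z/m$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}

Put $n=2(d+1)$, and let $B=(\Z/2)\wr\Z/(d+1)$ act in the standard way on $n$ coordinates, arranged in $d+1$ pairs. For any group $H$ we then have $H^n\rtimes B=(H\wr\Z/2)\wr\Z/(d+1)$. The subgroups $N^n<P_n<G^n$ are $B$-invariant, and we define
$$
M=N^n\rtimes B\ <\ P=P_n\rtimes B\ <\ \G=G^n\rtimes B .
$$
The group $\G$ is a finite extension of $G^n$, so it is residually finite, as are its subgroups. The map $P_n\to Q$ is unchanged when coordinates are permuted. It therefore extends to an epimorphism $\pi:P\to Q$ that kills $B$, and $\ker\pi=M$.

Item (2) follows from Propositions \ref{p:G} and \ref{p:fp}, since each of the three finiteness properties is preserved by finite direct products and finite extensions.

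For item (1), apply Lemma \ref{l:prof} twice. It shows that $\wh M\to\wh P$ is an isomorphism. It also shows that $\wh N\to\wh G$ is an isomorphism, and so $\wh M\to\wh\G$ is one by \eqref{e:wr}. It follows that $\wh P\to\wh\G$ is an isomorphism too.

Item (3) is Theorem \ref{t:B} for $A=N\wr\Z/2$ and $A=G\wr\Z/2$, which satisfy its hypothesis by Lemma \ref{l:inv}.

For item (4), pull back the splitting of Lemma \ref{l:Q}(2) to obtain the non-trivial amalgam
$$
P=\pi^{-1}(Q_1)*_{\pi^{-1}(Q_0)}\pi^{-1}(Q_2).
$$
The action of $P$ on the associated Bass--Serre tree has no global fixed point. \qed

\section{Flexibility}

Section \ref{s:G} defines $G$ and $N$ for any finite presentation $\langle S\mid R\rangle$, using $2|S|+|R|+1$ involutions, and the proof of Proposition \ref{p:G} is unchanged. So every finitely presented group is the quotient of a residually finite, virtually free-by-free group of type $F_\infty$ by a finitely generated normal subgroup. Unlike the groups of Rips \cite{rips} and Wise \cite{wise}, our $G$ is not hyperbolic, since it contains $F\times W$. Our generating set for $N$ also grows with the presentation. In arguments where neither point matters, this construction can be used in place of theirs.

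\begin{thebibliography}{99}

\bibitem{aka} M.~Aka, \emph{Profinite completions and Kazhdan's property (T)}, Groups Geom. Dyn. \textbf{6} (2012), 221--229.

\bibitem{BBMS} G.~Baumslag, M.~R.~Bridson, C.~F.~Miller III and H.~Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{mcg} M.~R.~Bridson, \emph{Semisimple actions of mapping class groups on CAT(0) spaces}, arXiv:0908.0685.

\bibitem{Br} M.~R.~Bridson, \emph{Profinite isomorphisms and fixed-point properties}, Algebr. Geom. Topol. \textbf{24} (2024); arXiv:2304.02357.

\bibitem{helly} M.~R.~Bridson, \emph{Helly-type theorems, CAT(0) spaces, and actions of automorphism groups of free groups}, arXiv:2505.00943.

\bibitem{BG} M.~R.~Bridson and F.~J.~Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. \textbf{160} (2004), 359--373.

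\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller III and H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

\bibitem{BrH} R.~Brown and J.~Huebschmann, \emph{Identities among relations}, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 48, Cambridge Univ. Press, 1982, 153--202.

\bibitem{CLRS} T.~Cheetham-West, A.~Lubotzky, A.~W.~Reid and R.~Spitler, \emph{Property FA is not a profinite property}, Groups Geom. Dyn. \textbf{19} (2025); arXiv:2212.08207.

\bibitem{DV} E.~Dyer and A.~T.~Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. \textbf{16} (1973), 332--352.

\bibitem{FF} F.~Fournier-Facio, \emph{Profinite isomorphisms, stable commutator length, and fixed point properties}, arXiv:2603.12095.

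\bibitem{higman} G.~Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem{miller} C.~F.~Miller III, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton Univ. Press, 1971.

\bibitem{PT} V.~P.~Platonov and O.~I.~Tavgen, \emph{On Grothendieck's problem on profinite completions of groups}, Soviet Math. Dokl. \textbf{33} (1986), 822--825.

\bibitem{rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{wise} D.~T.~Wise, \emph{A residually finite version of Rips's construction}, Bull. London Math. Soc. \textbf{35} (2003), 23--29.

\end{thebibliography}

\end{document}
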